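\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\S{{\mathbb S}}
\def\CC{{\mathcal C}}\def\CD{{\mathcal D}}\def\CE{{\mathcal E}}
\def\CK{{\mathcal K}}\def\CN{{\mathcal N}}\def\CP{{\mathcal P}}
\def\CR{{\mathcal R}}\def\CS{{\mathcal S}}\def\CT{{\mathcal T}}
\def\x{{\mathbf x}}\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Resolvent and scattering matrix at a barrier top in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a semiclassical Schr\"odinger operator with short range potential, at energies near a non-degenerate global maximum. Alexandrova, Bony and Ramond proved that its resolvent is a Fourier integral operator associated to the product of the outgoing and incoming Lagrangian manifolds, outside an exceptional subset. We describe the resolvent at every point of this product, including the fixed point, uniformly in an $h$-independent interval of energies. We do the same for the scattering matrix, forward direction included. It follows that these operators are Fourier integral operators at no point of the exceptional set. Away from caustics we compute the leading term of their kernels on that set, unless a classical quantity decays faster than every exponential.
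\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and
\[
P=P_0+V,\qquad P_0=-\tfrac12h^2\Delta ,
\]
where $V$ is smooth and real, with $|\partial^\alpha V(x)|\le C_\alpha\<x\>^{-1-\varepsilon_0-|\alpha|}$ for some $\varepsilon_0>0$. For $E>0$, the boundary values $\CR(E\pm i0)$ of $(P-E)^{-1}$ are bounded from $L^2_1$ to $L^2_{-1}$, where $L^2_s=\<x\>^{-s}L^2(\R^n)$. The spectral function is the kernel of
\[
e_E=\frac1{2i\pi}\big(\CR(E+i0)-\CR(E-i0)\big).
\]
Let $W_\pm$ be the strong limits of $e^{itP/h}e^{-itP_0/h}$ as $t\to\pm\infty$, and let
\[
F_0(E)f(\omega)=(2\pi h)^{-n/2}(2E)^{(n-2)/4}\int e^{-i\sqrt{2E}\,\omega\cdot x/h}f(x)\,dx .
\]
The scattering matrix $\CS(E)$ is defined by $F_0(E)W_+^*W_-=\CS(E)F_0(E)$. It is unitary on $L^2(\S^{n-1})$ and continuous in $E$.

At non-trapping energies these objects quantize the classical flow. This was shown for the spectral function by G\'erard and Martinez \cite{GM}, and for the resolvent and the scattering matrix by Alexandrova \cite{Al05,Al06} and by Hassell and Wunsch \cite{HW}. Robert and Tamura \cite{RT89} obtained the expansion of the scattering amplitude.

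We are interested in energies close to a non-degenerate maximum $E_0$ of $V$. The one-dimensional case was treated by Ramond \cite{Ra}. In higher dimension the flow has a hyperbolic fixed point, with outgoing and incoming manifolds $\Lambda_+$ and $\Lambda_-$, and a point of $\Lambda_\pm$ has an asymptotic direction $g_\pm$ at the fixed point. Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ1} computed the transition from $\Lambda_-$ to $\Lambda_+$ when $g_+\cdot g_-\ne0$. The same condition appears in their later work \cite{BFRZ2}.

From this computation, Alexandrova, Bony and Ramond \cite[Theorems 2.2 and 2.4]{ABR2} deduced that $\CR(E+i0)$ and $\CS(E)$ are semiclassical Fourier integral operators ($h$-FIOs) where $g_+\cdot g_-\neq0$. They assume $E-E_0=O(h)$, and they exclude forward scattering. In \cite{ABR1} they computed the scattering amplitude for fixed directions. That paper reaches some cases with $g_+\cdot g_-=0$, assuming $g_-\ne0$ and one of three non-vanishing conditions. As far as we know, the operators themselves have not been described near the set $\{g_+\cdot g_-=0\}$.

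Here we remove the condition on $g_\pm$, the restriction $E-E_0=O(h)$, and the exclusion of forward scattering. The operators then belong to a larger class, in which the time remains as an unbounded integration variable. We show that this cannot be avoided: the condition $g_+\cdot g_-\ne0$ is necessary for the conclusion of \cite{ABR2}.

The proof starts from the concavity of $V$ near its maximum. Two points near the maximum are joined by exactly one nearby trajectory in any given time. So there are no caustics, and the Van Vleck parametrix can be constructed for all times. (For the Van Vleck formula on logarithmic time scales in general settings, see Blair \cite{Bl}.) The boundary value problem is of the type introduced by Shilnikov \cite{Sh}; see \cite{De,BN} for expansions of its solutions. Expandible functions, and the idea of integrating time-dependent WKB solutions up to $t=+\infty$, are due to Helffer and Sj\"ostrand \cite{HS} and were used in \cite{BFRZ1}. The construction of \cite{BFRZ1} starts from Cauchy data on a hypersurface and requires $g_-\neq0$. We start from the fibres of $T^*\R^n$, which are transverse to $\Lambda_-$ at all points near the fixed point.

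\section{Assumptions and main results}

Let $p=\frac12\xi^2+V(x)$ and $\phi_t=\exp(tH_p)$. We assume throughout, as in \cite{ABR2}:
\begin{itemize}
\item[\it (A1)] $V$ has a global maximum $E_0>0$ at $0$, and $V(x)=E_0-\frac12\sum\lambda_j^2x_j^2+O(x^3)$ with $0<\lambda_1\le\dots\le\lambda_n$.
\item[\it (A2)] The only bounded trajectory in $p^{-1}(E_0)$ is the fixed point $o=(0,0)$.
\end{itemize}
By \cite[Theorem 2.1]{ABR1}, there is $\delta_0>0$ such that
\begin{equation}\label{res}
\|\CR(E\pm i0)\|_{L^2_1\to L^2_{-1}}\lesssim h^{-1}|\log h|\qquad\text{for }|E-E_0|\le\delta_0 .
\end{equation}
We always take $E$ in this interval, and we write
\[
E_1=\frac{E-E_0}h,\qquad \nu=\frac12\sum_j\lambda_j,\qquad \Sigma=\nu-iE_1,\qquad U(t)=e^{-it(P-E_0)/h}.
\]
The number $E_1$ is not assumed bounded unless we say so.

The manifolds $\Lambda_\pm=\{\rho;\ \phi_t(\rho)\to o\text{ as }t\to\mp\infty\}$ are Lagrangian. Near $o$ they are given by $\xi=\pm\nabla\varphi(x)$, with $\varphi=\frac12\sum\lambda_jx_j^2+O(x^3)$. We say that $\rho$ escapes forward (backward) if $\phi_t(\rho)\to\infty$ as $t\to+\infty$ ($t\to-\infty$). At positive energy this is an open condition. By {\it (A2)}, $\Lambda_-$ (resp. $\Lambda_+$) is the set of points of $p^{-1}(E_0)$ that do not escape forward (resp. backward), and $\Lambda_+\cap\Lambda_-=\{o\}$. In particular,
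\begin{equation}\label{sep}
\text{if }\rho_\pm\in\Lambda_\pm\text{ and }(\rho_+,\rho_-)\ne(o,o),\text{ then }\phi_t(\rho_-)\ne\rho_+\text{ for all }t\in\R .
\end{equation}
For $\rho_\pm\in\Lambda_\pm$ we set
\[
g_\pm(\rho_\pm)=\lim_{t\to+\infty}e^{\lambda_1t}\,\pi_x\phi_{\mp t}(\rho_\pm),\qquad G(\rho_+,\rho_-)=g_+(\rho_+)\cdot g_-(\rho_-).
\]
Then
\begin{equation}\label{Gflow}
G\big(\phi_{s_+}(\rho_+),\phi_{s_-}(\rho_-)\big)=e^{\lambda_1(s_+-s_-)}G(\rho_+,\rho_-).
\end{equation}
The \emph{exceptional set} is $\{G=0\}$. Since $n\geq2$, for every $\rho_-\in\Lambda_-$ it contains pairs $(\rho_+,\rho_-)$ with $\rho_+\ne o$.

Let $0=\mu_0<\mu_1=\lambda_1<\mu_2<\cdots$ be the linear combinations of the $\lambda_j$ over $\N$. We consider smooth functions of $t\ge T$ and of a parameter in a compact set.

\begin{Def}
$\CD_\mu$ is the space of functions all of whose derivatives are $O(e^{-(\mu-\varepsilon)t})$ for every $\varepsilon>0$. $\CP$ is the space of finite sums of terms $t^\ell e^{-\mu_jt}f$, with $\ell\in\N$ and $f$ a smooth function of the parameter. We put $\CE_\mu=\CP+\CD_\mu$. A function is \emph{expandible} if it belongs to every $\CE_\mu$.

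An \emph{expandible symbol} is a family $b\sim\sum h^kb_k$ in the Fr\'echet space $\CD_0$, where each $b_k$ is expandible and $b_0-b_\infty\in\CD_{\lambda_1}$ for some $b_\infty$ independent of $t$.
\end{Def}

Fix $\vartheta\in C^\infty(\R;[0,1])$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$, and put $\vartheta_T(t)=\vartheta(t-T)$. Below, $M$ is $\R^n$ or $\S^{n-1}$, $d=\dim M$, and $w=(x,y)$ are local coordinates on $M\times M$. Our conventions on $h$-FIOs are in the appendix.

\begin{Def}
Let $\CC\subset T^*M\times T^*M$ be a canonical relation and let $\varrho\in\CC$. A \emph{long-time FIO} of order $r$ associated to $\CC$ at $\varrho$ is a family $\CK(E)$ with kernels
\begin{equation}\label{LT}
h^{-r-\frac{d+m}2}\int_\R\int_{\R^m}\vartheta_T(t)\,e^{i(\Phi(t,w,\tau)+t(E-E_0))/h}\,e^{-\nu t}\,b(t,w,\tau;h)\,d\tau\,dt ,
\end{equation}
where $\Phi$ and $b$ are independent of $E$ and satisfy the following conditions.
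\begin{enumerate}[i)]
\item $\Phi$ is real and expandible, and $\Phi=\Phi_0(w,\tau)+e^{-\lambda_1t}\Phi_1(w,\tau)$ modulo $\CD_{\mu_2}$. The function $\Phi_0$ is a non-degenerate phase parametrizing $\CC$ near $\varrho$. We denote by $(w_0,\tau_0)$ the point that corresponds to $\varrho$.
\item $b$ is an expandible symbol, compactly supported in $(w,\tau)$, and $b_\infty(w_0,\tau_0)\neq0$.
\end{enumerate}
\end{Def}

In the variable $s=e^{-\lambda_1t}$, formula \eqref{LT} resembles the distributions of Melrose and Uhlmann \cite{MU}. Here the dependence on $s$ is only polyhomogeneous, and $d\Phi_1$ may vanish.

We write $A(E)\equiv B(E)$ at $\varrho=(\rho_+,\rho_-)$ if there are $\delta>0$, and $\alpha_\pm\in C_0^\infty$ equal to $1$ near $\rho_\pm$, such that
\[
\|\Op(\alpha_+)(A(E)-B(E))\Op(\alpha_-)\|=O(h^\infty)\quad\text{uniformly for }|E-E_0|\le\delta .
\]
Finally, let
\[
\CR_T(E)=\frac ih\int_0^{\infty}(1-\vartheta_T(t))\,e^{itE_1}U(t)\,dt .
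\]
This operator only involves the propagator for bounded times. Our main theorem is the following.

\begin{Th}\label{ThR}
Let $\varrho\in p^{-1}(E_0)\times p^{-1}(E_0)$. At $\varrho$ we have
\[
\CR(E+i0)\equiv
\begin{cases}
\CR_T(E)\text{ for some }T>0,&\text{if }\varrho\notin\Lambda_+\times\Lambda_-,\\
\CK(E),&\text{if }\varrho\in\Lambda_+\times\Lambda_-\text{ and }\varrho\ne(o,o),\\
\CR_1(E)+\CK(E),&\text{if }\varrho=(o,o),
\end{cases}
\]
where $\CK(E)$ is a long-time FIO of order $1$ associated to $\Lambda_+\times\Lambda_-$ at $\varrho$. Its phase has the following properties.
\begin{itemize}
\item[\it (P1)] $\Phi_1=-2\lambda_1G$ on the set $\{\partial_\tau\Phi_0=0\}$.
\item[\it (P2)] If $\partial_\tau\Phi(t,w,\tau)=0$, then $(x,\partial_x\Phi;y,-\partial_y\Phi)=(\phi_t(\rho),\rho)$ for some $\rho$ with $p(\rho)=E_0-\partial_t\Phi$.
\end{itemize}
\end{Th}

For $\varrho$ near $(o,o)$ we obtain $m=0$, the phase $\Phi$ is the classical action, and $b_\infty$ is explicit; see \eqref{Sexp}, \eqref{alim} and \eqref{K0}.

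\begin{Co}\label{Cor}
At every $\varrho\in\Lambda_+\times\Lambda_-$ other than $(o,o)$, we have $2i\pi\,e_E\equiv\CK(E)$.
\end{Co}

We turn to the scattering matrix. For $\omega\in\S^{n-1}$, $z\in\omega^\perp$ and $E>0$, let $\gamma_\pm(t,\omega,z,E)$ be the trajectory that is asymptotic to $(z+t\sqrt{2E}\omega,\sqrt{2E}\omega)$ as $t\to\pm\infty$. Put
\[
\Lambda_\pm^\infty=\big\{(\omega,-\sqrt{2E_0}z)\in T^*\S^{n-1};\ \gamma_\pm(0,\omega,z,E_0)\in\Lambda_\pm\big\}.
\]
We define $G$ on $\Lambda_+^\infty\times\Lambda_-^\infty$ by evaluating it at the points $\gamma_\pm(0,\cdot)$.

\begin{Th}\label{ThS}
At every $\varrho\in\Lambda_+^\infty\times\Lambda_-^\infty$ we have $\CS(E)\equiv\CK(E)$, where $\CK(E)$ is a long-time FIO of order $1/2$ associated to $\Lambda_+^\infty\times\Lambda_-^\infty$ at $\varrho$. Property {\it (P1)} holds, and {\it (P2)} holds in the following form. If $\partial_\tau\Phi=0$, the corresponding point is $(\theta,-\sqrt{2E'}z_+;\omega,-\sqrt{2E'}z_-)$, where
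\[
E'=E_0-\partial_t\Phi,\qquad\gamma_+(0,\theta,z_+,E')=\gamma_-(t,\omega,z_-,E').
\]
\end{Th}

Thus $t$ is now the time delay of the trajectory. The case $\theta=\omega$ is included.

In the next two theorems $E_1$ is bounded, and $(A,\CC,r)$ is one of the triples
\[
\big(\CR(E+i0),\,\Lambda_+\times\Lambda_-,\,1\big),\qquad\big(\CS(E),\,\Lambda_+^\infty\times\Lambda_-^\infty,\,\tfrac12\big).
\]

\begin{Th}\label{ThD}
Let $\varrho\in\CC$.
\begin{enumerate}[i)]
\item If $G(\varrho)\ne0$, then, microlocally near $\varrho$, $A$ is an elliptic $h$-FIO of order $r-\nu/\lambda_1$ associated to $\CC$.
\item If $G(\varrho)=0$, then $A$ is not an $h$-FIO microlocally near $\varrho$, for any order and any canonical relation. More precisely, $\varrho$ is the limit of points $\varrho_j\notin\CC$ near which $A$ is an elliptic $h$-FIO of order $r-\frac12$.
\end{enumerate}
\end{Th}

Part i) recovers the results of \cite{ABR2} and extends them to forward scattering. Part ii) shows that the set considered there is the largest possible.

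\begin{Th}\label{ThP}
Let $\varrho=(\rho_+,\rho_-)\in\CC$, $\varrho\ne(o,o)$. Assume that the projection $\CC\to M\times M$ is a local diffeomorphism at $\varrho$. Then one can take $m=0$ in \eqref{LT}. Let $\mathsf E(t)=E_0-\partial_t\Phi(t,w_0)$ be the energy of the trajectory given by {\it (P2)}. Let $k(h)$ be the value at $w_0$ of the kernel of $\Op(\alpha_+)A\Op(\alpha_-)$, where the $\alpha_\pm\ge0$ equal $1$ near $\rho_\pm$ and have small enough supports. Exactly one of the following cases occurs.
\begin{enumerate}[i)]
\item $\mathsf E(t)-E_0\sim\mu c\,t^\ell e^{-\mu t}$ as $t\to+\infty$, with $\mu\in\{\mu_1,\mu_2,\dots\}$, $\ell\in\N$ and $c\in\R\setminus\{0\}$. Then
\begin{equation}\label{kernel}
k(h)=h^{-r-\frac d2}\,e^{i\Phi_0(w_0)/h}\Big(\frac{\mu^\ell h}{|\log h|^\ell}\Big)^{\Sigma/\mu}\Big(\frac{b_\infty(w_0)}\mu\,\Gamma\Big(\frac\Sigma\mu\Big)(-ic)^{-\Sigma/\mu}+o(1)\Big).
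\end{equation}
\item $\mathsf E(t)-E_0=O(e^{-Nt})$ for all $N$. Then $k(h)=O(h^{-r-d/2})$. For $E=E_0$, there is no $\varepsilon>0$ such that $k(h)=O(h^{-r-d/2+\varepsilon})$.
\end{enumerate}
\end{Th}

If $G(\varrho)\ne0$, we have $\mu=\lambda_1$, $\ell=0$ and $c=-2\lambda_1G(\varrho)$. The three leading terms found in \cite{ABR1} for the scattering amplitude have the form \eqref{kernel}, with $\mu<2\lambda_1$ and $\ell=0$, or with $\mu=2\lambda_1$ and $\ell\in\{1,2\}$. Larger exponents do occur. If $V$ is quadratic near $0$, then for the resolvent at $y=0$, $x=(0,\dots,0,x_n)$, one has $\Phi=\frac12\lambda_nx_n^2\coth(\lambda_nt)$, so $\mu=2\lambda_n$. In case ii) we determine the power of $h$ but give no leading term. We do not consider complex energies.

Section \ref{SR} contains the proofs of Theorem \ref{ThR} and Corollary \ref{Cor}, and Section \ref{SS} that of Theorem \ref{ThS}. Theorems \ref{ThD} and \ref{ThP} are proved in Section \ref{SK}. The appendix states the standard results that we use, among them the properties (IK1)--(IK3) of the Isozaki--Kitada parametrices $J_\pm$.

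\section{The resolvent as a long-time Fourier integral operator}\label{SR}

\subsection{Escaping trajectories}
For $s\ge0$ we have, on the Schwartz space,
\begin{equation}\label{shift}
\CR(E+i0)=\frac ih\int_0^se^{itE_1}U(t)\,dt+e^{isE_1}\CR(E+i0)U(s),
\end{equation}
and $U(s)$ commutes with $\CR(E+i0)$.

\begin{Lem}\label{escape}
Let $\alpha,\beta\in C_0^\infty(\{E_0/2<p<2E_0\})$. Assume that all the points of $\supp\beta$ escape forward, or that all the points of $\supp\alpha$ escape backward. Then, for $T$ large and uniformly in $E$,
\[
\Op(\alpha)\big(\CR(E+i0)-\CR_T(E)\big)\Op(\beta)=O(h^\infty).
\]
If moreover $\phi_t(\supp\beta)\cap\supp\alpha=\emptyset$ for all $t\ge0$, then $\Op(\alpha)\CR(E+i0)\Op(\beta)=O(h^\infty)$.
\end{Lem}

\begin{proof}
The last assertion follows from the first by Egorov's theorem. The kernels of $\CR(E+i0)$ and $U(t)$ are symmetric, and transposition changes $\xi$ into $-\xi$, which reverses the flow. So we may assume that $\supp\beta$ escapes forward. Integrating \eqref{shift} against $\vartheta_T'(s)\,ds$, we are reduced to proving
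\[
\Op(\alpha)\CR(E+i0)U(s)\Op(\beta)=O(h^\infty)\qquad\text{for }s\in[T,T+1].
\]

Choose $R$ large and $\chi\in C_0^\infty(\{|x|<R/2\})$ such that $\Op(\alpha)(1-\chi)$ is negligible. For $T$ large, $\phi_s(\supp\beta)\subset\mathsf w_+(\Gamma_+(R))$. By (IK1) we can write $U(s)\Op(\beta)=J_+\Op(\eta)A_s$ modulo a negligible operator, with $\eta\in C_0^\infty(\Gamma_+(R))$ and $\|A_s\|=O(1)$. For $\varepsilon>0$ put
\[
Q_\varepsilon=\frac ih\int_0^\infty e^{itE_1-\varepsilon t/h}J_+U_0(t)\Op(\eta)\,dt .
\]
Then $\chi Q_\varepsilon=0$ and
\[
(P-E-i\varepsilon)Q_\varepsilon=J_+\Op(\eta)+\frac ih\int_0^\infty e^{itE_1-\varepsilon t/h}(PJ_+-J_+P_0)U_0(t)\Op(\eta)\,dt .
\]
By (IK2), the last term converges as $\varepsilon\to0$, in norm from $L^2$ to $L^2_1$, and its limit is $O(h^\infty)$. Apply $\chi(P-E-i\varepsilon)^{-1}$, let $\varepsilon\to0$ and use \eqref{res}. We get $\chi\CR(E+i0)J_+\Op(\eta)=O(h^\infty)$, and the lemma follows.
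\end{proof}

\subsection{The action near the maximum}
Put $Y=E_0-V$, $L=\diag(\lambda_j)$ and $X=\nabla\varphi\cdot\nabla_x$, so that $\frac12|\nabla\varphi|^2=Y$. Fix $0<\kappa<\lambda_1/2$. Let $B$ be a closed ball centred at $0$, so small that $\varphi''\ge2\kappa$ on $B$ and that $Y|_B$ has a smooth extension to $\R^n$, quadratic at infinity, with $Y''\ge4\kappa^2$. In this subsection $Y$ denotes that extension.

For $s\geq0$, the flow $e^{-sX}$ maps $B$ into itself. Differentiating its equation gives, by induction on $|\alpha|$,
\begin{equation}\label{contr}
\partial_x^\alpha(e^{-sX}x)=O(e^{-\kappa s})\qquad\text{for all }\alpha .
\end{equation}
The spaces $\CD_\mu$ and $\CE_\mu$ now refer to functions on $[1,+\infty[\,\times B\times B$. The following lemma is a version of an argument of \cite{HS}.

\begin{Lem}\label{transport}
Let $\mu\ge0$. If $u$ is smooth and $(\partial_t+X)u\in\CE_\mu$, then $u\in\CE_\mu$.
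\end{Lem}

\begin{proof}
Choose $N$ with $N\kappa>\mu$. Let $\CT u$ be the Taylor polynomial of $u$ in $x$ at $0$, of degree less than $N$. Since $X$ vanishes at $0$,
\[
(\partial_t+\CT X)\CT u=\CT(\partial_t+X)u\in\CE_\mu .
\]
In the monomial basis $\CT X$ is triangular, and its diagonal entries are among the $\mu_j$. Consider a scalar equation $(\partial_t+\mu_j)v=f$. If $f\in\CP$, all its solutions lie in $\CP$. If $f\in\CD_\mu$, it has a solution in $\CD_\mu$: integrate from $1$ if $\mu_j\ge\mu$, and from $+\infty$ if $\mu_j<\mu$. Hence $\CT u\in\CE_\mu$.

Subtracting $\CT u$, we may assume that $u$ vanishes to order $N$ at $x=0$. Then so does $(\partial_t+X)u=f_1+f_2$. Here $f_2\in\CD_\mu$, and $f_1\in\CP$ only contains exponents $\mu_j<\mu$. After applying $1-\CT$, both $f_1$ and $f_2$ vanish to order $N$. For any $f$ vanishing to that order, \eqref{contr} gives
\[
\|f\circ e^{-sX}\|_{C^k}\lesssim e^{-N\kappa s}\|f\|_{C^{k+N}} .
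\]
Therefore $u_1=\int_0^\infty f_1(t-s,e^{-sX}x,y)\,ds$ converges. It belongs to $\CP$, vanishes to order $N$, and solves $(\partial_t+X)u_1=f_1$. The difference $u_2=u-u_1$ is given by
\[
u_2(t,x,y)=u_2(1,e^{-(t-1)X}x,y)+\int_0^{t-1}f_2(t-s,e^{-sX}x,y)\,ds .
\]
So its derivatives in $(x,y)$ are $O(e^{-(\mu-\varepsilon)t})$. The equation gives the same bound for the derivatives in $t$.
\end{proof}

\begin{Lem}\label{lemg}
The limit $g(x)=\lim_{t\to+\infty}e^{\lambda_1t}e^{-tX}x$ defines a smooth submersion from $B$ to $\ker(L-\lambda_1)$. Its differential at $0$ is the orthogonal projection $\Pi$ onto that space. The function $G$ takes both signs in every neighbourhood of each of its zeros, on $\Lambda_+\times\Lambda_-$ as well as on $\Lambda_+^\infty\times\Lambda_-^\infty$.
\end{Lem}

\begin{proof}
The function $u=e^{-tX}x$ solves $(\partial_t+X)u=0$, so it is expandible. It tends to $0$ and satisfies $\partial_tu=-Lu+O(u^2)$. Hence the coefficient $u_1$ of $e^{-\lambda_1t}$ solves $(\partial_t+L-\lambda_1)u_1=0$. Being a polynomial in $t$, it is independent of $t$ and takes its values in $\ker(L-\lambda_1)$. This defines $g$.

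Since $d_xu(t,0)=e^{-tL}$, we have $dg(0)=\Pi$. The identity $g(e^{-sX}x)=e^{-\lambda_1s}g(x)$ then shows that $g$ is a submersion everywhere.

Near $(o,o)$ we have $G=g(x)\cdot g(y)$, and the scalar product takes both signs near each of its zeros. Formula \eqref{Gflow} carries this property to all other points.
\end{proof}

\begin{Prop}\label{action}
For $t>0$ and $x,y\in B$, there is a unique path $\x:[0,t]\to B$ with $\ddot\x=\nabla Y(\x)$, $\x(0)=y$ and $\x(t)=x$. It is smooth in $(t,x,y)$. The derivatives of $\x(s)$ in $(x,y)$ are bounded, uniformly for $0\leq s\le t$ and $t\ge1$. The action $S(t,x,y)=\int_0^t(\frac12|\dot\x|^2+Y(\x))\,ds$ is expandible, and
\begin{equation}\label{Sexp}
S=\varphi(x)+\varphi(y)-2\lambda_1e^{-\lambda_1t}g(x)\cdot g(y)\quad\text{modulo }\CD_{\mu_2}.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: the path.} On $H^1$ paths with given endpoints, the action is coercive and uniformly convex. It therefore has a unique critical point, which is non-degenerate and depends smoothly on the data. Since $(|\x|^2)''=2|\dot\x|^2+2\x\cdot\nabla Y(\x)\ge0$, the path stays in $B$. We have $S(t,x,y)=S(t,y,x)$ and
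\begin{equation}\label{HJ}
\nabla_xS=\dot\x(t),\qquad\nabla_yS=-\dot\x(0),\qquad\partial_tS+\tfrac12|\nabla_xS|^2=Y(x).
\end{equation}
At $x=y=0$ the path is constant, and the linearized equation gives
\begin{equation}\label{hess}
\partial_x\partial_yS(t,0,0)=-\diag\big(\lambda_j/\sinh(\lambda_jt)\big).
\end{equation}

\emph{Step 2: decay.} Suppose $-\ddot v+Y''(\x)v=f$. Where $v\ne0$ we have $|v|''\ge4\kappa^2|v|-|f|$. By the maximum principle, $|v|\le\omega$ for every positive function $\omega$ that satisfies $-\ddot\omega+4\kappa^2\omega\ge|f|$ and dominates $|v|$ at the endpoints. We use multiples of $1$ and of $e^{-\kappa s}$ for $\omega$.

Let $v=\partial_x^\alpha\partial_y^\beta\x$ with $(\alpha,\beta)\neq0$. Then $f$ is a sum of products of lower order derivatives of $\x$, with bounded coefficients. If $\beta\ne0$, each product has a factor differentiated in $y$, and $v(t)=0$. By induction, $v=O(1)$ in all cases, and $v(s)=O(e^{-\kappa s})$ if $\beta\ne0$. The equation gives the same bounds for $\ddot v$, and hence for $\dot v$ when $t\geq1$. It follows that $\partial_y\nabla_xS$ and all its derivatives in $(x,y)$ are $O(e^{-\kappa t})$.

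The curve $s\mapsto e^{(s-t)X}x$ is the path that corresponds to $y=e^{-tX}x$. So $\nabla\varphi(x)=\nabla_xS(t,x,e^{-tX}x)$. Put $\sigma=S-\varphi(x)-\varphi(y)$. Then
\[
\nabla_x\sigma=\nabla_xS(t,x,y)-\nabla_xS(t,x,e^{-tX}x)=O(e^{-\kappa t}),
\]
together with all derivatives in $(x,y)$. The same holds for $\nabla_y\sigma$ by symmetry, and $\sigma(t,0,0)=0$. By \eqref{HJ},
\begin{equation}\label{sig}
(\partial_t+X)\sigma=-\tfrac12|\nabla_x\sigma|^2 .
\end{equation}
This controls the derivatives in $t$, so $\sigma\in\CD_\kappa$.

\emph{Step 3: expansion.} If $\sigma\in\CE_\mu\cap\CD_\kappa$ with $\mu\ge\kappa$, the right-hand side of \eqref{sig} belongs to $\CE_{\mu+\kappa}$. By Lemma \ref{transport}, so does $\sigma$. Hence $\sigma$ is expandible, and $\sigma=e^{-\lambda_1t}\sigma_1$ modulo $\CD_{\mu_2}$, with $\sigma_1$ polynomial in $t$. Equation \eqref{sig} gives $(\partial_t+X-\lambda_1)\sigma_1=0$, that is,
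\begin{equation}\label{sig1}
\sigma_1(t,x,y)=e^{\lambda_1s}\sigma_1(t-s,e^{-sX}x,y)\qquad\text{for }s\ge0 .
\end{equation}
Taking $x=0$ shows that $\sigma_1(t,0,y)=0$. The vector $v=\nabla_x\sigma_1(t,0,y)$ solves $(\partial_t+L-\lambda_1)v=0$, so $v=v(y)\in\ker(L-\lambda_1)$. Letting $s\to+\infty$ in \eqref{sig1}, we find $\sigma_1=v(y)\cdot g(x)$.

By symmetry, $v(y)\cdot g(x)=v(x)\cdot g(y)$. Differentiating in $x$ at $0$ gives $v(y)={}^tdv(0)\,g(y)$. Finally $dv(0)=-2\lambda_1\Pi$ by \eqref{hess}. This proves \eqref{Sexp}.
\end{proof}

\subsection{The amplitude}
The matrix $\partial_x\partial_yS$ is invertible, because a Jacobi field with $v(t)=\dot v(t)=0$ is zero. By \eqref{hess}, we can therefore define $a_0=\det(-\partial_x\partial_yS)^{1/2}>0$. This is Van Vleck's solution of the first of the transport equations
\begin{equation}\label{tr}
\partial_ta_k+\nabla_xS\cdot\nabla_xa_k+\tfrac12(\Delta_xS)\,a_k=\tfrac i2\Delta_xa_{k-1},\qquad a_{-1}=0 .
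\end{equation}
For $k\geq1$ we solve \eqref{tr} on $t\ge1$, with initial data $a_k(1,\cdot)$ given by the Van Vleck formula \eqref{VV}. This is possible because the characteristic through $(t,x)$ is the path $\x(s)$, $1\le s\le t$, which stays in $B$. Let
\[
q(x)=\int_0^\infty\big(\tfrac12\Delta\varphi-\nu\big)(e^{-sX}x)\,ds .
\]
This function is smooth by \eqref{contr}, and $Xq=\frac12\Delta\varphi-\nu$.

\begin{Prop}
The functions $e^{\nu t}a_k$ are expandible, and
\begin{equation}\label{alim}
e^{\nu t}a_0=e^{-q(x)-q(y)}\prod_j(2\lambda_j)^{1/2}\quad\text{modulo }\CD_{\lambda_1}.
\end{equation}
\end{Prop}

\begin{proof}
Put $\tilde a_k=e^{\nu t+q(x)}a_k$ and $\zeta=\nabla_x\sigma\cdot\nabla q-\frac12\Delta_x\sigma$. The function $\zeta$ is expandible and belongs to $\CD_{\lambda_1}$. Equation \eqref{tr} becomes
\begin{equation}\label{tr2}
(\partial_t+X+\nabla_x\sigma\cdot\nabla_x)\,\tilde a_k=\zeta\,\tilde a_k+\tfrac i2e^{q}\Delta_x(e^{-q}\tilde a_{k-1}).
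\end{equation}
Along $\x(s)$, the left-hand side is the derivative of $\tilde a_k(s,\x(s),y)$. The derivatives of $\x(s)$ in $(x,y)$ are bounded, and those of $\zeta$ are integrable in time. Solving this ordinary differential equation gives, by induction on $k$, $\partial_{x,y}^\alpha\tilde a_k=O(t^k)$. With \eqref{tr2}, this shows that $\tilde a_k\in\CD_0$.

Suppose that $\tilde a_{k-1}$ is expandible and that $\tilde a_k\in\CE_\mu$. Then \eqref{tr2} gives $(\partial_t+X)\tilde a_k\in\CE_{\mu+\lambda_1}$, so $\tilde a_k\in\CE_{\mu+\lambda_1}$ by Lemma \ref{transport}. Thus every $\tilde a_k$ is expandible.

Since $\tilde a_0$ is bounded, its leading coefficient is independent of $t$. That coefficient is annihilated by $X$, so it is independent of $x$. Now \eqref{alim} follows from the symmetry of $a_0$ in $(x,y)$ and from \eqref{hess}.
\end{proof}

By Borel's lemma in $\CD_0$, there is $a$ such that $e^{\nu t}a\sim\sum h^ke^{\nu t}a_k$. Fix $\chi\in C_0^\infty(\mathring B)$ equal to $1$ on $\frac12B$. Let $K(t)$ be the operator with kernel $(2i\pi h)^{-n/2}e^{iS/h}a\,\chi(x)\chi(y)$, and let
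\begin{equation}\label{K0}
\CK_0(E)=\frac ih\int\vartheta_1(t)\,e^{itE_1}K(t)\,dt .
\end{equation}
By \eqref{Sexp}, \eqref{HJ} and \eqref{alim}, $\CK_0(E)$ is a long-time FIO of order $1$, with $m=0$, associated to $\Lambda_+\times\Lambda_-$ at each point near $(o,o)$. It satisfies {\it (P1)} and {\it (P2)}.

\subsection{Proof of Theorem \ref{ThR}}

\begin{Prop}\label{local}
There is a neighbourhood $\Omega$ of $o$ such that, for $\alpha,\beta\in C_0^\infty(\Omega)$ and uniformly for $|E-E_0|\le\delta_0$,
\[
\Op(\alpha)\big(\CR(E+i0)-\CR_1(E)-\CK_0(E)\big)\Op(\beta)=O(h^\infty).
\]
\end{Prop}

\begin{proof}
By \eqref{HJ} and \eqref{tr}, $(hD_t+P-E_0)K(t)=D(t)$ modulo $e^{-\nu t/2}$ times a negligible operator. Here $D(t)$ has kernel
\[
(2i\pi h)^{-n/2}\chi(y)\,[P,\chi](e^{iS/h}a),
\]
which is supported in $x\in\supp\nabla\chi$.

We first choose $\Omega$. The set $\Xi=\{(x,\nabla\varphi(x));\ x\in\supp\nabla\chi\}$ is a compact subset of $\Lambda_+\setminus\{o\}$, so its points escape forward. Choose $\beta_1\in C_0^\infty$, equal to $1$ near $\Xi$, with support so close to $\Xi$ that the forward trajectories from $\supp\beta_1$ escape and avoid a neighbourhood $\Omega_0$ of $o$.

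The functions $S(t,\cdot)$, $t\geq1$, are bounded in $C^\infty$, and $\nabla_xS\to\nabla\varphi(x)$ uniformly. By non-stationary phase, there is $T_0\ge2$ such that $e^{\nu t/2}(1-\Op(\beta_1))D(t)$ is negligible, uniformly for $t\ge T_0$.

Now take $\Omega\subset\Omega_0\cap\{E_0/2<p<2E_0\}$ so small that the trajectories from $\Omega$ stay over $\frac14B$ for $0\le t\le T_0$. By \eqref{VV}, we may also assume that $(K(1)-U(1))\Op(\beta)$ is negligible. For $1\le t\le T_0$, $D(t)$ is an $h$-FIO associated to the graph of $\phi_t$, so $D(t)\Op(\beta)$ is negligible. By Duhamel's formula, $(K(t)-U(t))\Op(\beta)$ is then negligible for $1\le t\le2$.

Put $Z(t)=\big((1-\vartheta_1)U(t)+\vartheta_1K(t)\big)\Op(\beta)$. We have shown that
\begin{equation}\label{err}
(hD_t+P-E_0)Z(t)=1_{t\geq T_0}\Op(\beta_1)D(t)\Op(\beta),
\end{equation}
modulo $e^{-\nu t/2}$ times a negligible operator, uniformly for $t\geq0$. Let
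\[
Q=(\CR_1(E)+\CK_0(E))\Op(\beta)=\frac ih\int_0^\infty e^{itE_1}Z(t)\,dt .
\]
An integration by parts in $t$, together with \eqref{err}, gives
\[
(P-E)Q=\Op(\beta)+\Op(\beta_1)Q'
\]
modulo a negligible operator, with $\|Q'\|=O(h^{-N})$ for some $N$. The range of $Q$ consists of Schwartz functions, so $\CR(E+i0)(P-E)Q=Q$. Using \eqref{res}, we obtain
\[
\Op(\alpha)Q=\Op(\alpha)\CR(E+i0)\Op(\beta)+\Op(\alpha)\CR(E+i0)\Op(\beta_1)Q'+O(h^\infty).
\]
The second term on the right is $O(h^\infty)$ by Lemma \ref{escape}.
\end{proof}

\begin{Lem}\label{comp}
Let $\CK(E)$ be a long-time FIO of order $r$ associated to $\CC$ at $\varrho$, and let $s\in\R$. Let $A_\pm$ be $h$-FIOs of orders $r_\pm$, independent of $E$, with classical symbols. Assume that they are elliptic at points which compose with $\varrho$, that their symbols have small supports near these points, and that the compositions with $\CC$ are transversal. Then $e^{isE_1}A_+\CK(E)A_-$ is a long-time FIO of order $r+r_++r_-$, associated to the composed relation. Its time variable is $t+s$, and its coefficient $\Phi_1$ is $e^{\lambda_1s}$ times that of $\CK$.
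\end{Lem}

\begin{proof}
Write the product as a single integral, and include the intermediate space variables among the phase variables. The new phase is $\Phi$ plus the phases of $A_\pm$, which do not depend on $t$. Its limit as $t\to+\infty$ is non-degenerate, by transversality. The new amplitude is $b$ times the symbols of $A_\pm$. It remains to take $t+s$ as the integration variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThR}]
If $\varrho=(\rho_+,\rho_-)\notin\Lambda_+\times\Lambda_-$, then $\rho_-$ escapes forward or $\rho_+$ escapes backward, and Lemma \ref{escape} applies. The case $\varrho=(o,o)$ is Proposition \ref{local}.

In the remaining case, choose $s\ge0$ such that $\varrho'=(\phi_{-s}(\rho_+),\phi_s(\rho_-))$ is close to $(o,o)$. By \eqref{sep} and Egorov's theorem, integrals of $e^{itE_1}U(t)$ over bounded intervals are $\equiv0$ at $\varrho$ and at $\varrho'$. So Proposition \ref{local} gives $\CR(E+i0)\equiv\CK_0(E)$ at $\varrho'$. By \eqref{shift} we then have, at $\varrho$,
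\[
\CR(E+i0)\equiv e^{2isE_1}U(s)\CR(E+i0)U(s)\equiv e^{2isE_1}U(s)\CK_0(E)U(s).
\]
We localize the two factors $U(s)$ and apply Lemma \ref{comp}. Composition with a canonical graph is always transversal. Property {\it (P1)} follows from \eqref{Gflow}, and {\it (P2)} from the same property of $\CK_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The pair $(\rho_-,\rho_+)$ is not in $\Lambda_+\times\Lambda_-$. By Theorem \ref{ThR} and \eqref{sep}, $\CR(E+i0)\equiv0$ at this pair. Taking adjoints, $\CR(E-i0)\equiv0$ at $(\rho_+,\rho_-)$.
\end{proof}

\section{The scattering matrix}\label{SS}

\subsection{A formula valid in all directions}
Let $f_\pm\in L^2_1$ be such that $W_\pm f_\pm\in L^2_1$. Then
\begin{equation}\label{spec}
\big\<\CS(E)F_0(E)f_-,F_0(E)f_+\big\>=\big\<e_EW_-f_-,W_+f_+\big\>.
\end{equation}
Indeed, both sides are continuous in $E>0$. For $\psi\in C_0^\infty(]0,+\infty[)$, both have integral $\<\psi(P)W_-f_-,W_+f_+\>$ against $\psi(E)\,dE$.

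\begin{Lem}\label{WJ}
For $\eta\in C_0^\infty(\Gamma_\pm(R))$, we have $\|(W_\pm-J_\pm)\Op(\eta)\|_{L^2\to L^2_1}=O(h^\infty)$.
\end{Lem}

\begin{proof}
By (IK3),
\[
(W_\pm-J_\pm)\Op(\eta)=\frac ih\int_0^{\pm\infty}U(-t)(PJ_\pm-J_\pm P_0)U_0(t)\Op(\eta)\,dt .
\]
The identity $\frac d{dt}U(-t)xU(t)=U(-t)\,hD\,U(t)$ and the conservation of energy give $\|\<x\>U(t)u\|\lesssim\<t\>\|\<x,hD\>u\|$. We conclude by (IK2).
\end{proof}

Let $\varrho=(\rho_+,\rho_-)\in\Lambda_+^\infty\times\Lambda_-^\infty$, with $\rho_\pm=(\omega_\pm,-\sqrt{2E_0}z_\pm)$. Fix $s_\pm$ such that
\[
\big(z_\pm+s_\pm\sqrt{2E_0}\,\omega_\pm,\ \sqrt{2E_0}\,\omega_\pm\big)\in\Gamma_\pm(R),
\]
and fix $\eta_\pm\in C_0^\infty(\Gamma_\pm(R))$ equal to $1$ near this point. Put $\hat\rho_\pm=\gamma_\pm(s_\pm,\omega_\pm,z_\pm,E_0)\in\Lambda_\pm\setminus\{o\}$. Take $\psi\in C_0^\infty(\R)$ equal to $1$ near $E_0$, and real $\beta_\pm\in C_0^\infty(T^*\S^{n-1})$ equal to $1$ near $\rho_\pm$, all with small supports. Define
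\[
B_\pm=\int\psi(E')F_0(E')^*\,dE'\,\Op(\beta_\pm),\qquad\CN_\pm=J_\pm\Op(\eta_\pm)U_0(s_\pm)B_\pm .
\]
Then $F_0(E)B_\pm=\psi(E)\Op(\beta_\pm)$.

The kernel of $\int\psi(E')F_0(E')^*dE'$ has prefactor $h^{-n/2}$ and phase $\sqrt{2E'}\,\omega\cdot x$, with phase variable $E'$. So $B_\pm$ is an $h$-FIO of order $-1/4$, which relates $(\omega,-\sqrt{2E'}z)$ to $(z,\sqrt{2E'}\omega)$ for $z\in\omega^\perp$. By (IK1), $\CN_\pm$ is an $h$-FIO of order $-1/4$, with classical symbol and independent of $E$, associated to
\begin{equation}\label{CN}
\big\{\big(\gamma_\pm(s_\pm,\omega,z,E');\ \omega,-\sqrt{2E'}z\big)\big\}.
\end{equation}
It is elliptic at $(\hat\rho_\pm,\rho_\pm)$.

\begin{Prop}\label{Sform}
Uniformly for $E$ near $E_0$,
\[
\Op(\beta_+)^*\CS(E)\Op(\beta_-)=e^{i(s_--s_+)E_1}\,\CN_+^*\,e_E\,\CN_-+O(h^\infty).
\]
\end{Prop}

\begin{proof}
Let $u_\pm$ be unit vectors of $L^2(\S^{n-1})$, and put $f_\pm=\Op(\eta_\pm)U_0(s_\pm)B_\pm u_\pm$. If the supports of $\psi$ and $\beta_\pm$ are small, $(1-\Op(\eta_\pm))U_0(s_\pm)B_\pm$ is negligible. So, when $\psi(E)=1$,
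\[
F_0(E)f_\pm=e^{-is_\pm E_1}\Op(\beta_\pm)u_\pm+O(h^\infty).
\]
By Lemma \ref{WJ}, $W_\pm f_\pm=\CN_\pm u_\pm+O(h^\infty)$ in $L^2_1$. Insert these two formulas into \eqref{spec}, and use \eqref{res} and the unitarity of $\CS(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThS}}
By Corollary \ref{Cor}, $2i\pi\,e_E\equiv\CK(E)$ at $(\hat\rho_+,\hat\rho_-)$, where $\CK(E)$ has order $1$. For $\psi$ and $\beta_\pm$ with small enough supports, we can therefore replace $e_E$ by $(2i\pi)^{-1}\CK(E)$ in Proposition \ref{Sform}.

The projection of \eqref{CN} to $T^*\R^n$ is an embedding. Its image is the hypersurface $\{\gamma_\pm(s_\pm,\cdot)\}$, which is transverse to $H_p$. Since $H_p$ is tangent to $\Lambda_\pm$, the composition of \eqref{CN} with $\Lambda_\pm$ is transversal, and it yields $\Lambda_\pm^\infty$.

Lemma \ref{comp}, with $s=s_--s_+$, now gives a long-time FIO of order $1-\frac14-\frac14=\frac12$. Property {\it (P1)} follows from \eqref{Gflow}. Let $t'$ be the time variable of $\CK$. At a critical point of the composed phase we have
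\[
\gamma_+(s_+,\theta,z_+,E')=\phi_{t'}\big(\gamma_-(s_-,\omega,z_-,E')\big),\qquad E'=E_0-\partial_t\Phi .
\]
This is {\it (P2)}, because $t=t'+s_--s_+$. \qed

\section{Microlocal structure and asymptotics of the kernels}\label{SK}

\subsection{Two lemmas}

\begin{Lem}\label{loc}
Let $\varrho\in\CC$, $\varrho\ne(o,o)$, and let $A\equiv\CK$ at $\varrho$ be the representation of Theorem \ref{ThR} or Theorem \ref{ThS}. Let $\chi(w,\tau)$ be a cutoff equal to $1$ near $(w_0,\tau_0)$. For all large $T'$, the representation remains valid when $T$ and $b$ are replaced by $T'$ and $\chi b$.
\end{Lem}

\begin{proof}
The contribution of $\vartheta_T-\vartheta_{T'}$ is an oscillatory integral over a compact set of $(t,\tau)$. By {\it (P2)}, its critical points for $E=E_0$ correspond to trajectories of energy $E_0$. None of them is mapped to $\varrho$. For the resolvent this is \eqref{sep}. For the scattering matrix, such a trajectory escapes in both directions, so it does not lie in $\Lambda_\pm$. By non-stationary phase, this contribution is $\equiv0$ at $\varrho$.

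On the support of $(1-\chi)b$, no critical point of $\Phi_0$ is mapped to $\varrho$. Since $\Phi(t,\cdot)\to\Phi_0$ in $C^\infty$, non-stationary phase applies uniformly for $t\ge T'$, if $T'$ is large. The resulting bound is $O(h^\infty e^{-\nu t/2})$, which can be integrated in $t$.
\end{proof}

\begin{Lem}\label{oned}
Let $\sigma$ be real and expandible, with leading term $c\,t^\ell e^{-\mu t}$, where $\mu>0$ and $c$ does not vanish. Assume that $\ell=0$ or that there is no parameter. Let $T$ be large, depending only on $\sigma$. Then, for every expandible symbol $b$ and uniformly for bounded $E_1$,
\[
\int\vartheta_T\,e^{i\sigma/h}e^{-\Sigma t}\,b\,dt=\Big(\frac{\mu^\ell h}{|\log h|^\ell}\Big)^{\Sigma/\mu}\Big(\frac{b_\infty}\mu\,\Gamma\Big(\frac\Sigma\mu\Big)(-ic)^{-\Sigma/\mu}+o(1)\Big).
\]
The remainder tends to $0$ with all its derivatives in the parameter.
\end{Lem}

\begin{proof}
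Let $t_h\sim|\log h|/\mu$ be the large solution of $t^\ell e^{-\mu t}=h$. With $t=t_h+s$, the integral becomes
\[
(h\,t_h^{-\ell})^{\Sigma/\mu}\int e^{i\sigma_h(s)}e^{-\Sigma s}b_h(s)\,ds,\qquad\sigma_h=h^{-1}\sigma(t_h+\cdot),\quad b_h=(\vartheta_Tb)(t_h+\cdot).
\]
Locally in $s$, we have $\sigma_h\to ce^{-\mu s}$ and $b_h\to b_\infty$ in $C^\infty$. Since $b-b_0\in h\CD_0$, the derivatives of $b_h$ are $O(1+e^{\nu s/2})$.

Split the integral by a smooth partition of unity near $s=0$. For $s\ge0$ the derivatives of $\sigma_h$ are bounded, and dominated convergence applies.

For $s\le0$ and $t\geq T$, all derivatives of $\sigma_h$ are $O(|\sigma_h'|)$, and
\[
|\sigma_h'|\gtrsim(t/t_h)^\ell e^{\mu|s|}\ge e^{\mu|s|/2},
\]
because $t^\ell e^{-\mu t/2}$ is decreasing for $t\ge T$. Each integration by parts in $s$ gains a factor $|\sigma_h'|^{-1}$. Each derivative in the parameter costs at most a factor $|\sigma_h'|$. After enough integrations by parts, dominated convergence applies here too.

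The limit is $b_\infty$ times the oscillatory integral
\[
\int e^{ice^{-\mu s}}e^{-\Sigma s}\,ds=\frac1\mu\int_0^\infty e^{icu}u^{\Sigma/\mu-1}\,du=\frac1\mu\,\Gamma\Big(\frac\Sigma\mu\Big)(-ic)^{-\Sigma/\mu}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ThD}}
i) By {\it (P1)} and Lemma \ref{loc}, we may assume that $\Phi_1\ne0$ on the support of $b$ and that $T$ is large. Apply Lemma \ref{oned} to $\sigma=\Phi-\Phi_0$, with parameter $(w,\tau)$. The kernel \eqref{LT} becomes
\[
h^{-r+\frac\nu{\lambda_1}-\frac{d+m}2}\int e^{i\Phi_0/h}\,h^{-iE_1/\lambda_1}\Big(\frac{b_\infty}{\lambda_1}\,\Gamma\Big(\frac\Sigma{\lambda_1}\Big)(-i\Phi_1)^{-\Sigma/\lambda_1}+o(1)\Big)\,d\tau .
\]
This is an $h$-FIO of order $r-\nu/\lambda_1$, elliptic at $\varrho$.

ii) By Lemma \ref{lemg}, the points where $G\ne0$ are dense in $\CC$. So, by i), $A$ vanishes microlocally near no point of $\CC$. Suppose that $A$ is an $h$-FIO near $\varrho$, associated to a canonical relation $\CC_1$. Then $\CC_1$ contains $\CC$ near $\varrho$. The two manifolds have the same dimension, so they coincide near $\varrho$. Hence $A$ vanishes microlocally at all nearby points outside $\CC$.

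It is therefore enough to construct the points $\varrho_j$. Since $(o,o)$ is a limit of other zeros of $G$, we may assume $\varrho\ne(o,o)$. By Lemma \ref{loc}, we may also assume that the following holds for all $t\geq T$: the phase $\Phi(t,\cdot)$ is non-degenerate, it embeds its critical set $Z_t$ into $T^*M\times T^*M$, and $b_0\ne0$ on a fixed neighbourhood of $(w_0,\tau_0)$.

Let $D$ be a small ball around $(w_0,\tau_0)$ in the critical set of $\Phi_0$. By the implicit function theorem, for large $t$ the set $Z_t$ contains a ball $D_t$ which converges to $D$. On these balls $e^{\lambda_1t}\partial_t\Phi$ converges to $-\lambda_1\Phi_1=2\lambda_1^2G$, which takes both signs on $D$. So $\partial_t\Phi$ vanishes somewhere on $D_t$ when $t$ is large. Shrinking $D$, we find $t_j\to+\infty$ and $(w_j,\tau_j)\to(w_0,\tau_0)$ at which $\partial_\tau\Phi=0$ and $\partial_t\Phi=0$. The corresponding points $\varrho_j$ tend to $\varrho$. They come from trajectories of energy $E_0$, so $\varrho_j\notin\CC$, as in the proof of Lemma \ref{loc}.

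We claim that $\Phi$, with phase variables $(t,\tau)$, is non-degenerate at $(t_j,w_j,\tau_j)$. The manifold $Z=\bigcup_t\{t\}\times Z_t$ has dimension $2d+1$, and it is embedded in $\R\times T^*M\times T^*M$. By {\it (P2)}, this embedding factors smoothly through the $2d+1$ parameters of the trajectory. These are $(t,\rho)$ for the resolvent and $(E',\omega,z_-)$ for the scattering matrix. So they are local coordinates on $Z$. In these coordinates the energy $E_0-\partial_t\Phi$ has non-zero differential, since the trajectory is not the fixed point. This proves the claim.

No other critical point is mapped to $\varrho_j$. Indeed $\varrho_j$ determines $t$, because $o$ is the only closed trajectory of energy $E_0$, and then it determines $\tau$. Large times do not contribute near $\varrho_j$, since $\varrho_j\notin\CC$ and $\Phi(t,\cdot)\to\Phi_0$. Thus, for $j$ large and microlocally near $\varrho_j$, formula \eqref{LT} is an ordinary $h$-FIO with $m+1$ phase variables. Its symbol $e^{-\Sigma t}b$ is elliptic, and its order is $r-\frac12$. \qed

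\subsection{Proof of Theorem \ref{ThP}}
The hypothesis means that $\partial_\tau^2\Phi_0(w_0,\tau_0)$ is invertible. Let $\tau_\infty(w)$ be the critical point of $\Phi_0(w,\cdot)$, and let $H(w)$ be the Hessian there. By Lemma \ref{loc} and the implicit function theorem, we may assume that $\Phi(t,w,\cdot)$ has a single critical point $\tau_\infty(w)+u(t,w)$, with $u\in\CD_{\lambda_1}$. It satisfies
\[
Hu=-\partial_\tau(\Phi-\Phi_0)(t,w,\tau_\infty+u)-\big(\partial_\tau\Phi_0(w,\tau_\infty+u)-Hu\big).
\]
If $u\in\CE_\mu$ with $\mu\geq\lambda_1$, Taylor's formula in $u$ shows that the right-hand side lies in $\CE_{\mu+\lambda_1}$. So $u$ is expandible. By Taylor's formula again, the derivatives of $\Phi$ and of the $b_k$, evaluated at the critical point, are expandible. The stationary phase formula in $\tau$ holds uniformly in $t$, and it gives a representation \eqref{LT} with $m=0$. Properties {\it (P1)} and {\it (P2)} are preserved.

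Put
\[
\sigma(t)=\Phi(t,w_0)-\Phi_0(w_0)=\int_t^\infty(\mathsf E(s)-E_0)\,ds .
\]
This function is expandible and tends to $0$. Either it has a leading term $c\,t^\ell e^{-\mu t}$, or its expansion is zero. These are the two cases of the theorem.

Fix $T$ large, and then take $\alpha_\pm$ with small supports. The operator $\Op(\alpha_+)(A-\CK)\Op(\alpha_-)$ is negligible, so its kernel is $O(h^\infty)$ pointwise. We apply $\Op(\alpha_\pm)$ under the integral in $t$, by stationary phase. This gives
\[
k(h)=h^{-r-\frac d2}e^{i\Phi_0(w_0)/h}I(h)+O(h^\infty),\qquad I(h)=\int\vartheta_T\,e^{i\sigma/h}e^{-\Sigma t}\,\tilde b\,dt .
\]
Here $\tilde b$ is an expandible symbol, and $\tilde b_0=\alpha_+(x,\partial_x\Phi)\,\alpha_-(y,-\partial_y\Phi)\,b_0$ evaluated at $w_0$. In particular $\tilde b_\infty=b_\infty(w_0)$. Case i) now follows from Lemma \ref{oned}.

In case ii), clearly $I(h)=O(1)$. Let $E=E_0$. We may assume that $T$ was chosen so that $|\arg(b_0(t,w_0)/b_\infty(w_0))|\le\pi/8$ for $t\ge T$. Put
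\[
d\mathfrak m=\vartheta_T\,e^{-\nu t}\,\frac{\tilde b_0}{b_\infty(w_0)}\,dt,\qquad \hat{\mathfrak m}(\lambda)=\int e^{i\lambda\sigma}\,d\mathfrak m .
\]
Then $I(h)=b_\infty(w_0)\,\hat{\mathfrak m}(1/h)+O(h)$. Suppose that $I(h)=O(h^\varepsilon)$, with $0<\varepsilon<1/2$. Then $|\hat{\mathfrak m}(\lambda)|\lesssim\lambda^{-\varepsilon}$ for all $\lambda>0$, and therefore
\[
\int(1-i\lambda\sigma)^{-1/2}\,d\mathfrak m=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s}\,\hat{\mathfrak m}(\lambda s)\,ds=O(\lambda^{-\varepsilon}).
\]
The integrand on the left has argument at most $3\pi/8$ in absolute value. So the real part of that integral is bounded below by a positive multiple of $|\mathfrak m|(\{|\sigma|\le1/\lambda\})$. For every $N$ and for $\lambda$ large, this set contains $\{t\ge N^{-1}\log\lambda\}$, whose mass is $\gtrsim\lambda^{-\nu/N}$. Taking $N>\nu/\varepsilon$ gives a contradiction. \qed

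\appendix
\section{Standard tools}

\subsection{Fourier integral operators}
We refer to \cite{Ro,Zw} and to the appendix of \cite{ABR2}. We write $\Op$ for the Weyl quantization, defined through charts on the sphere. An operator $A$ is \emph{negligible} if $\|\<x,hD\>^NA\<x,hD\>^N\|=O(h^\infty)$ for all $N$.

A canonical relation is an embedded Lagrangian submanifold of $T^*M\times T^*M'$, for the twisted symplectic form. A phase $\Psi(x,y,\tau)$, with $\tau\in\R^m$, is non-degenerate if the $d\partial_{\tau_j}\Psi$ are independent on $\{\partial_\tau\Psi=0\}$. It parametrizes the set of points $(x,\partial_x\Psi;y,-\partial_y\Psi)$ with $\partial_\tau\Psi=0$. An $h$-FIO of order $r$ is given microlocally by kernels
\[
h^{-r-\frac{\dim M+\dim M'}4-\frac m2}\int e^{i\Psi/h}a\,d\tau ,
\]
with $a$ bounded in $C_0^\infty$. It vanishes microlocally off its canonical relation. It is elliptic at a point if $|a|$ is bounded below near the corresponding critical point, and then it does not vanish microlocally there. In a transversal composition the orders add, and the sum of the phases is non-degenerate.

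For bounded $t$, $U(t)$ is an elliptic $h$-FIO of order $0$ with classical symbol, associated to the graph of $\phi_t$. Near a trajectory without conjugate points, it is given by the Van Vleck formula (see for instance \cite{Bl}). We use this only at $t=1$: microlocally near $(o,o)$, the kernel of $U(1)$ is
\begin{equation}\label{VV}
(2i\pi h)^{-n/2}e^{iS(1,x,y)/h}a(1,x,y;h),\qquad a\sim\sum h^ka_k,\quad a_0=\det(-\partial_x\partial_yS)^{1/2}.
\end{equation}

\subsection{The Isozaki--Kitada parametrices}
Let $U_0(t)=e^{-it(P_0-E_0)/h}$. The classical wave maps
\[
\mathsf w_\pm\big(z+t\sqrt{2E}\omega,\sqrt{2E}\omega\big)=\gamma_\pm(t,\omega,z,E)
\]
are symplectic diffeomorphisms onto the sets of points of positive energy that escape forward (for $+$) or backward (for $-$). Put
\[
\Gamma_\pm(R)=\big\{(x,\xi);\ |x|>R,\ E_0/2<\xi^2/2<2E_0,\ \pm x\cdot\xi>|x||\xi|/2\big\}.
\]
We use the following form of the construction of Isozaki and Kitada \cite{IK}, whose semiclassical version is due to Robert and Tamura \cite{RT87,RT89}. It only requires the short range condition. For every large $R$ there are bounded operators $J_\pm$, whose kernels vanish for $|x|\le R/2$, with the following properties for all $\eta\in C_0^\infty(\Gamma_\pm(R))$.
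\begin{itemize}
\item[(IK1)] Microlocally on $\Gamma_\pm(R)$, $J_\pm$ is an elliptic $h$-FIO of order $0$ with classical symbol, associated to the graph of $\mathsf w_\pm$. Modulo a negligible operator, $J_\pm\Op(\eta)$ has a compactly supported symbol.
\item[(IK2)] For $\pm t\ge0$ and all $N$,
\[
\big\|\<x,hD\>^N(PJ_\pm-J_\pm P_0)U_0(t)\Op(\eta)\big\|\le C_Nh^N\<t\>^{-N}.
\]
\item[(IK3)] $W_\pm\Op(\eta)$ is the strong limit of $U(-t)J_\pm U_0(t)\Op(\eta)$ as $t\to\pm\infty$.
\end{itemize}

\end{document}
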